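\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage{cite}
\newtheorem{assumption}{Assumption}

\begin{document}
\mainmatter
\title{Subgame Perfect Implementation with Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Many bargaining solutions have been implemented in subgame perfect equilibrium, usually under the assumption that each player can take the whole surplus. The question behind this work is which rules can be implemented at all. It has been answered for three or more agents, but has remained open for two, the central case in bargaining. We give a necessary and sufficient condition for two agents. It applies to arbitrary outcome sets and preference domains, and to all mechanisms in which every play ends. The condition is recursive, and we show that this is unavoidable: deciding implementability is PSPACE-hard, so no condition of the customary kind characterizes it unless the polynomial hierarchy collapses. With lotteries and expected utility, and for rules that never give an agent her worst outcome, the recursion stops after one step. The condition then has a closed form in terms of an ultimatum game, and three stages suffice. This determines exactly which strictly individually rational two-person bargaining solutions are implementable, with no assumption on who can take the surplus.
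\end{abstract}

%%%%%%%%%%%%%
\section{Introduction}
A buyer and a seller, a firm and a union, or two litigants must settle on one outcome. They know each other's preferences, but the arbitrator who writes the rules does not. Axiomatic bargaining theory tells the arbitrator what to aim for: the Nash solution \cite{nash}, the Kalai-Smorodinsky solution \cite{ks}, or the lexicographic maxmin solution \cite{imai}, for instance. Implementation theory asks whether there is a procedure whose equilibrium outcomes are exactly the intended ones, whatever the preferences are. Since negotiations proceed in rounds, the usual equilibrium notion is subgame perfection.

Such procedures are known for particular solutions and families of solutions \cite{moulin,howard,miyagawa,peitler}. Goel and Krishnaswamy \cite{gk} found one for the lexicographic maxmin solution. Like most of this literature, they assume that a player's favorite outcome leaves all others at their disagreement utilities. They ask which solutions can be implemented without that assumption, and which provably cannot.

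This is an instance of an older problem, the characterization of the social choice rules that are implementable in subgame perfect equilibrium. Moore and Repullo \cite{mr88} and Abreu and Sen \cite{as90} found necessary conditions and sufficient conditions, and Vartiainen \cite{vart} closed the gap for three or more agents. For Nash equilibrium, the two-agent case was settled soon after these first papers \cite{mr90,ds}. For subgame perfect equilibrium it was not, and Echenique and N\'u\~nez \cite{en} record it as open in 2026.

We solve the two-agent problem. The answer has three parts.
\begin{enumerate}
\item A recursive condition on preferences is necessary and sufficient for implementability, with no restriction on the environment or the rule.
\item Deciding implementability is PSPACE-hard. Hence the recursion cannot be replaced by a condition of the kind found in the earlier characterizations, unless the polynomial hierarchy collapses.
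\item In the lottery model used in bargaining theory, the condition reduces to explicit inequalities.
\end{enumerate}
As in the general characterizations cited above, we consider pure strategies and allow integer games. We require every play of a mechanism to end, but put no bound on the number of stages.

\section{A summary of results and techniques}
A mechanism eliminates an unwanted outcome by letting some agent deviate to a subgame in which every equilibrium is better for her. We call such a subgame a \emph{guard}. A guard must attract the agent in the state where the outcome is unwanted, and must not attract her in the state where it is wanted. It must also have an equilibrium in every other state, without creating unwanted equilibria there. With two agents, this last requirement is the main difficulty.

We proceed in two steps. In Section \ref{sec:guards} we construct single guards, using a two-stage subroutine that we call the Ultimatum mechanism. In Section \ref{sec:outer} we assemble guards into an outer mechanism. The outer mechanism removes every unwanted equilibrium that agent 1's guards might create, except those whose outcome is best for agent 2, and vice versa. So only these exceptions have to be passed down to the design of the guards. This gives our characterization (Theorem \ref{thm:main}).

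With lotteries, guards can be built from outcomes that are best for nobody, and nothing is passed down. The least upper bound on what a guard can promise is then the proposer's payoff in an ultimatum game. This gives the closed form (Theorem \ref{thm:lottery}) and its consequence for bargaining (Corollary \ref{cor:bargaining}).

In general, giving one guard an equilibrium in a third state can force the use of an outcome that needs a further guard. In Section \ref{sec:hard} we use this to simulate a quantified Boolean formula (Theorem \ref{thm:hard}). Appendix \ref{app:strict} gives a simpler, almost sufficient condition for strict preferences, and Appendix \ref{app:many} treats bargaining among three or more agents.

%%%%%%%%%%%%%
\section{The implementation problem: Model and Definitions}
There are two agents. Whenever one is called $i$, the other is called $j$. We are given nonempty sets $A$ of outcomes and $\Theta$ of states, of any cardinality. In state $\theta$, agent $i$ has a complete and transitive preference $\succeq_i^\theta$ on $A$. For a pair $p=(\theta,a)$, let
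\[
L_i(p)=\{x\in A: x\preceq_i^\theta a\}.
\]
A \emph{rule} $F$ assigns a nonempty set $F(\theta)\subseteq A$ to each state. We identify $F$ with its graph in $\Theta\times A$.

A \emph{mechanism} is a rooted tree with no infinite branch, whose leaves are labeled by outcomes. At every other node the agents simultaneously choose actions from nonempty sets. The actions are then observed, and each pair of actions leads to its own child. A move by one agent alone is a special case, and a single outcome is a mechanism with one node.\footnote{More general information sets add nothing, since the part of a tree between one subgame and the next proper subgames can be replaced by its normal form. Chance enters only through the outcomes.} Since there is no infinite branch, we can argue by induction from the leaves to the root.

Throughout, \emph{equilibrium} means pure subgame perfect equilibrium. We write $E(\Gamma)$ for the set of pairs $(\theta,a)$ such that $a$ is an equilibrium outcome of the mechanism $\Gamma$ in state $\theta$. A mechanism is \emph{solvable} if it has an equilibrium in every state. All its subgames are then solvable too.

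\begin{definition}[Implementation]
A mechanism $\Gamma$ implements $F$ if $E(\Gamma)=F$.
\end{definition}

\subsection{Lotteries and bargaining solutions}
In the \emph{lottery model}, $A$ is the set of probability distributions over a finite set of alternatives. Preferences are given by nonconstant expected utility functions $u_i^\theta$, and distinct states have distinct preference profiles. The domain $\Theta$ is otherwise arbitrary.

A bargaining problem also has a disagreement lottery $s^*$, as in \cite{moulin,gk}. A rule is \emph{strictly individually rational} if $u_i^\theta(a)>u_i^\theta(s^*)$ for all $(\theta,a)\in F$ and all $i$. An agent's \emph{ideal utility} is her maximum utility over the lotteries that every agent weakly prefers to $s^*$. We assume nothing about what the others receive when she gets it.

\subsection{Comparison with previous work}
Suppose that $a$ is chosen at $\theta$ but not at $\phi$. Condition $\alpha$ of Abreu and Sen \cite{as90} asks for a chain of outcomes that starts at $a$, moves at each step to an outcome weakly worse for some agent at $\theta$, and ends in a preference reversal between $\theta$ and $\phi$. It also restricts the use of best outcomes along the chain. With three or more agents, a unanimous vote is an equilibrium whatever the preferences. Their mechanism uses such votes both to reward a correct challenge and to supply each subgame with an equilibrium.

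Two agents cannot outvote each other. One known consequence \cite{mr90,ds} is that $L_1(p)\cap L_2(q)$ must be nonempty for all $p,q\in F$. Adding this requirement to Condition $\alpha$ is not enough.

\begin{example}
Take lotteries over three alternatives $b,a,b'$. In state $\theta$ the utility vectors of the agents are $(1,0.3,0)$ and $(0,0.3,1)$. In state $\phi$ they are $(1,0.5,0)$ and $(0,0.5,1)$. Let $F(\theta)=\{a\}$ and $F(\phi)=\{\frac12b+\frac12b'\}$. All the relevant contour sets contain $a$, and chains through lotteries with full support give Condition $\alpha$.

Now take an equilibrium at $\theta$ with outcome $a$. After any deviation by $i$, agent $j$ can keep the outcome in $L_i(\theta,a)$, where $u_i^\phi\le\frac12$. State $\phi$ is constant-sum, so no equilibrium at $\phi$ following this deviation gives $i$ more than $\frac12$. Hence $a$ is still an equilibrium outcome at $\phi$ (see Lemma \ref{lem:path}), and $F$ is not implementable.
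\end{example}

For two agents, Moore and Repullo \cite{mr88} gave a sufficient condition, and mechanisms are known for specific rules, for example \cite{howard,miyagawa,en,peitler}. We reuse several devices from earlier work. Claims and challenges come from \cite{mr88}, the integer game from Maskin \cite{maskin}, and the treatment of conflicting claims from \cite{mr90,ds}. Goel and Krishnaswamy \cite{gk}, following Howard \cite{howard}, nest games in the place of outcomes. Preference reversals near interior lotteries are the basis of virtual implementation \cite{as91}, and lotteries off the equilibrium path are used for exact implementation in \cite{bochet,vartvote}. The recursive condition, the exact ultimatum bound and the hardness reduction are, as far as we know, new.

%%%%%%%%%%%%%
\section{Eliminating a single outcome}\label{sec:guards}

\subsection{Guards}
We identify a node with the subgame that starts there. For a strategy profile $\sigma$, let $\sigma(h)$ be its outcome from node $h$. Let $R(h,\sigma_j)$ be the set of nodes strictly below $h$ that can be reached from $h$ when $j$ plays $\sigma_j$. If $\sigma$ is an equilibrium at $\theta$, then
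\begin{align}\label{eqn:dev}
\sigma(g)\preceq_i^\theta\sigma(h)\quad\text{for all } g\in R(h,\sigma_j),
\end{align}
since $i$ could move from $h$ to $g$ and then follow $\sigma_i$.

A \emph{play} from $h$ is a path from $h$ to a leaf. An \emph{$i$-exit} of a downward path is a node obtained from one of its steps by changing only the action of $i$. If $j$ follows $\sigma_j$ along a path from $h$, then all $i$-exits of the path lie in $R(h,\sigma_j)$.

\begin{definition}[Guard]
A solvable mechanism is an \emph{$i$-guard against} $(\phi,z)$ if all its equilibrium outcomes $x$ at $\phi$ satisfy $x\succ_i^\phi z$.
\end{definition}

The next lemma is the standard description of equilibrium paths by punishments; see \cite{abreu}.

\begin{lemma}\label{lem:path}
In a solvable mechanism, a play from $h$ with outcome $z$ is the path of an equilibrium of $h$ at $\phi$ if and only if, for each $i$, none of its $i$-exits is an $i$-guard against $(\phi,z)$.
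\end{lemma}
\begin{proof}
Necessity follows from (\ref{eqn:dev}). For sufficiency, let the agents follow the play. At each $i$-exit, let them play an equilibrium whose outcome $i$ does not prefer to $z$. After a joint deviation, let them play any equilibrium. From any node of the play, a lone deviator either obtains $z$ or leaves through one of her exits, and there she can get nothing better than $z$. \qed
\end{proof}

\subsection{The Ultimatum mechanism}
Fix an agent $i$ and a finite list of \emph{rows} $(X_\nu,Y_\nu)$, whose entries are solvable mechanisms.

\medskip
\noindent\textbf{Ultimatum Mechanism}

\emph{Round 1:} Agent $i$ picks a row $\nu$. Simultaneously, agent $j$ says \emph{settle} or \emph{choose}.

\emph{Round 2:} If $j$ said \emph{settle}, then $X_\nu$ is played. Otherwise $j$ picks which of $X_\nu$ and $Y_\nu$ is played.

\subsection{Analyzing the Ultimatum mechanism}
The mechanism is always solvable. In any state, fix an equilibrium of each entry and optimal choices in Round 2. Then \emph{choose} is a best response to every row, and we let $i$ pick a best response to \emph{choose}. The purpose of \emph{settle} is to add a second equilibrium, unattractive to $i$, in some states only.

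For the rest of this section we work in the lottery model.

\begin{definition}[Ultimatum value]
Let $p=(\theta,a)$. Put $V_i(p,\theta)=u_i^\theta(a)$, and for $\phi\neq\theta$ put
\[
V_i(p,\phi)=\max\Big\{u_i^\phi(y): y\in A,\ u_j^\phi(y)\ge\min_{e\in L_i(p)}u_j^\phi(e)\Big\}.
\]
\end{definition}
For $\phi\ne\theta$, this is what $i$ gets from a take-it-or-leave-it offer when she may threaten $j$ with any lottery in $L_i(p)$.

\begin{lemma}\label{lem:ultimatum}
Let $p=(\theta,a)$, where $a$ is not a worst lottery for $i$ at $\theta$. There is an $i$-guard against $(\phi,z)$ that has an equilibrium at $\theta$ with outcome in $L_i(p)$ if and only if $u_i^\phi(z)<V_i(p,\phi)$. In that case the guard can be taken to be finite, with at most two stages, and with all outcomes of full support.
\end{lemma}
\begin{proof}
Suppose such a guard exists, and let $\sigma$ be the given equilibrium at $\theta$. If $\phi=\theta$, the inequality is immediate. Otherwise, let $\tau$ be an equilibrium at $\phi$, with outcome $y$, and let $e$ be the outcome of $(\tau_i,\sigma_j)$. Then $e\in L_i(p)$ and $u_j^\phi(e)\le u_j^\phi(y)$. Hence $u_i^\phi(z)<u_i^\phi(y)\le V_i(p,\phi)$.

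Conversely, assume the inequality. Let $L^\circ$ be the set of lotteries $e$ with full support and $u_i^\theta(e)<u_i^\theta(a)$. It is relatively open, and it is dense in $L_i(p)$ because $a$ is not worst. If $\phi=\theta$, a single outcome in $L^\circ$ close to $a$ is a guard.

Let $\phi\ne\theta$, and let $\mu$ be the minimum of $u_j^\phi$ on $L_i(p)$. Since $u_j^\phi$ is not constant on $L^\circ$, we have $\mu<\max_A u_j^\phi$. Take a lottery attaining $V_i(p,\phi)$. Mix in a little of $j$'s favorite lottery at $\phi$, and then a much smaller amount of the uniform lottery. This gives $y$ with full support such that
\[
u_i^\phi(y)>u_i^\phi(z)\quad\text{and}\quad u_j^\phi(y)>\mu.
\]
Choose $e\in L^\circ$ with $e\prec_j^\phi y$.

Some agent $k$ has different preferences at $\theta$ and $\phi$. On the vectors whose coordinates sum to zero, $u_k^\theta$ and $u_k^\phi$ are nonzero linear functions that are not positive multiples of each other. So one of these vectors makes the first negative and the second positive. A small step from $e$ in that direction gives $e'\in L^\circ$ with
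\[
e'\prec_k^\theta e,\qquad e'\succ_k^\phi e,\qquad e'\prec_j^\phi y.
\]
Use the Ultimatum mechanism with the two rows
\[
(e,e'),\ (e,y)\quad\text{if } k=j,\qquad\qquad (e,e),\ (e',y)\quad\text{if } k=i.
\]
At $\theta$, the first row and \emph{settle} form an equilibrium with outcome $e$: only $k$ can change the outcome, and only to $e'$.

At $\phi$, agent $k$ does deviate from that profile, to obtain $e'$. From the second row and \emph{settle}, agent $j$ deviates to obtain $y$. So in every equilibrium $j$ says \emph{choose}, and then $i$ can secure $y$ by picking the second row. As $y\succ_i^\phi z$, the mechanism is an $i$-guard against $(\phi,z)$. \qed
\end{proof}

%%%%%%%%%%%%%
\section{The outer mechanism: a recursive system of guards}\label{sec:outer}
We return to arbitrary environments.

\subsection{Certified tasks}
Fix a nonempty set $B\subseteq A$ of outcomes that the designer may use. Define
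\begin{align*}
T_i&=\{(\phi,z)\in\Theta\times B: z\succeq_i^\phi b\text{ for all }b\in B\},\\
W_i(\phi,t)&=\{(\phi,z): z\in B,\ z\preceq_i^\phi t\}.
\end{align*}
A \emph{task} is a pair $(S,Z)$ of subsets of $\Theta\times B$ with $Z\cap T_1\cap T_2=\emptyset$. The pairs in $S$ are required, and those in $Z$ are forbidden. A mechanism $\Gamma$ \emph{performs} the task if it is solvable, its outcomes lie in $B$, $S\subseteq E(\Gamma)$, and $E(\Gamma)\cap Z=\emptyset$. The next definition refers only to preferences.

\begin{definition}[Certified tasks]\label{def:cert}
The certified tasks form the smallest set closed under the following rule. A task $(S,Z)$ is certified if there are
\begin{itemize}
\item a set $P$ with $S\subseteq P\subseteq\Theta\times B$ that contains a pair for every state,
\item outcomes $c(p,q)\in B$ for $p,q\in P$, and
\item sets $D_i(p)\subseteq Z\setminus T_i$ for $p\in P$ and $i=1,2$,
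\end{itemize}
such that for all $p=(\theta,a)$ and $q$ in $P$:
\begin{enumerate}[(i)]
\item $c(p,q)\in L_1(p)\cap L_2(q)$, and $c(p,p)=a$;
\item for every $\phi$, if $(\phi,c(p,q))\in Z$ then $(\phi,c(p,q))\in D_1(p)\cup D_2(q)$;
\item for each $i$ and each $r\in D_i(p)$, there is $x\in B\cap L_i(p)$ for which the task
\begin{align}\label{eqn:subtask}
\Big(\{(\theta,x)\},\ \ W_i(r)\cup\big((Z\cap T_j)\setminus D_i(p)\big)\Big)
\end{align}
is certified.
\end{enumerate}
\end{definition}

The pair (\ref{eqn:subtask}) is a task, because $r\notin T_i$ implies $W_i(r)\cap T_i=\emptyset$. The recursion starts from the cases where all $D_i(p)$ are empty. One should think of $D_i(p)$ as the forbidden pairs that $i$ can eliminate when $j$ claims $p$.

\begin{definition}[Condition $\rho$]
A rule $F$ satisfies Condition $\rho$ if, for some $B\subseteq A$ containing its range, $\big(F,(\Theta\times B)\setminus F\big)$ is a certified task.
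\end{definition}

\subsection{Defining the outer mechanism}
Let $(S,Z)$ be a task, and let $P,c,D_1,D_2$ be as in Definition \ref{def:cert}, satisfying (i) and (ii). Suppose that for all $i$, $p=(\theta,a)\in P$ and $r\in D_i(p)$ we have a mechanism $\Gamma_{i,p,r}$ that performs (\ref{eqn:subtask}) for some $x\in B\cap L_i(p)$.

In the outer mechanism the agents move simultaneously. Each makes either a \emph{claim} in $P$ or a \emph{challenge}. A challenge consists of a pair $r\in\Theta\times B$, an outcome in $B$, and a positive integer.
\begin{enumerate}[(A)]
\item If agent 1 claims $q$ and agent 2 claims $p$, the outcome is $c(p,q)$.
\item If $j$ claims $p$ and $i$ challenges with the pair $r$, then $\Gamma_{i,p,r}$ is played if $r\in D_i(p)$. Otherwise the outcome is $c(p,p)$.
\item If both challenge, the outcome is the one named with the higher integer. Ties go to agent 1.
\end{enumerate}

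\subsection{Analyzing the outer mechanism}
\begin{lemma}\label{lem:outer}
The outer mechanism performs $(S,Z)$.
\end{lemma}
\begin{proof}
Let $p=(\theta,a)\in P$. In state $\theta$, let both agents claim $p$. In each $\Gamma_{i,p,r}$ let them play an equilibrium with outcome in $L_i(p)$, and elsewhere any equilibrium. By (i), this is an equilibrium with outcome $a$. So the mechanism is solvable and yields every pair in $S$.

Now suppose that an equilibrium at $\phi$ has outcome $z$, with $(\phi,z)\in Z$. We consider the three ways in which its play can begin.

\emph{Case (A):} By (ii), $(\phi,z)\in D_1(p)\cup D_2(q)$. So one agent can challenge with $(\phi,z)$ and enter a guard against it, which is a profitable deviation.

\emph{Case (B):} Agent $j$ can obtain any outcome in $B$ by challenging with a higher integer, so $(\phi,z)\in T_j$. Also $(\phi,z)\notin D_i(p)$, or else $i$ would gain by challenging with it. Thus $(\phi,z)\in(Z\cap T_j)\setminus D_i(p)$, which is forbidden in every $\Gamma_{i,p,r}$. It follows that $z=c(p,p)$. Then (ii) gives $(\phi,z)\in D_j(p)$, although $D_j(p)\cap T_j=\emptyset$.

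\emph{Case (C):} Each agent can obtain any outcome in $B$. So $(\phi,z)\in Z\cap T_1\cap T_2$, which is empty. \qed
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{thm:main}
A two-agent rule is implementable in subgame perfect equilibrium if and only if it satisfies Condition $\rho$.
\end{theorem}
\begin{proof}
We first show that, for any $B$, a task is certified if and only if some mechanism performs it. By Lemma \ref{lem:outer}, the tasks that can be performed are closed under the rule of Definition \ref{def:cert}. So they include all certified tasks.

For the converse, we use induction on the tree. Let $\Gamma$, with root $h_0$, perform $(S,Z)$, and assume that every task performed by a proper subgame is certified. Put $P=E(\Gamma)$. For each $p=(\theta,a)\in P$, fix an equilibrium $\sigma^p$ at $\theta$ with outcome $a$. Let $c(p,q)$ be the outcome of $(\sigma_1^q,\sigma_2^p)$, and let
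\[
D_i(p)=\{r\in Z:\text{ some node in }R(h_0,\sigma_j^p)\text{ is an $i$-guard against }r\}.
\]
This set is disjoint from $T_i$, since no outcome in $B$ improves on a best one.

Property (i) holds because $\sigma^p$ and $\sigma^q$ are equilibria. For (ii), suppose that $(\phi,c(p,q))\in Z$. Then the play of $(\sigma_1^q,\sigma_2^p)$ is not an equilibrium path at $\phi$. Its 1-exits lie in $R(h_0,\sigma_2^p)$ and its 2-exits lie in $R(h_0,\sigma_1^q)$, so Lemma \ref{lem:path} gives (ii).

For (iii), let $h\in R(h_0,\sigma_j^p)$ be an $i$-guard against $r$, and put $x=\sigma^p(h)$. By (\ref{eqn:dev}), $x\in L_i(p)$. We claim that $h$ performs (\ref{eqn:subtask}). Clearly $(\theta,x)\in E(h)$ and $E(h)\cap W_i(r)=\emptyset$. Suppose that $E(h)$ contains a pair $(\psi,z)\in(Z\cap T_j)\setminus D_i(p)$. Consider the play that goes from $h_0$ to $h$ and then follows an equilibrium path at $\psi$ with outcome $z$. No exit of this play is a guard against $(\psi,z)$ for the agent who can take it:
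\begin{itemize}
\item for the $j$-exits, because $(\psi,z)\in T_j$;
\item for the $i$-exits taken before $h$ is reached, because they lie in $R(h_0,\sigma_j^p)$ and $(\psi,z)\in Z\setminus D_i(p)$;
\item for the later $i$-exits, by Lemma \ref{lem:path} applied at $h$.
\end{itemize}
Lemma \ref{lem:path} now gives $(\psi,z)\in E(\Gamma)\cap Z$, a contradiction. So $h$ performs (\ref{eqn:subtask}), which is therefore certified by induction. Hence $(S,Z)$ is certified.

If $F$ satisfies Condition $\rho$, a mechanism performing $(F,(\Theta\times B)\setminus F)$ implements it. Conversely, let $\Gamma$ implement $F$, and let $B$ be the set of outcomes at its leaves. By Lemma \ref{lem:path}, $T_1\cap T_2\subseteq E(\Gamma)=F$. So $(F,(\Theta\times B)\setminus F)$ is a task, and it is certified because $\Gamma$ performs it. \qed
\end{proof}

When $A$ and $\Theta$ are finite, the theorem gives a decision procedure. The numbers of sets $B$, of tasks, and of choices of $(P,c,D_1,D_2)$ are all at most exponential in a polynomial of $|A||\Theta|$. So the certified tasks can be computed by iteration in exponential time.

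\subsection{The closed form for lotteries and bargaining}
In the lottery model we use the following assumption, which every strictly individually rational rule satisfies.

\begin{assumption}\label{ass:worst}
If $(\theta,a)\in F$, then $a$ is not a worst lottery for any agent at $\theta$.
\end{assumption}

\begin{theorem}\label{thm:lottery}
In the lottery model, a two-agent rule $F$ satisfying Assumption \ref{ass:worst} is implementable if and only if the following holds. For all $p,q\in F$ there is $c(p,q)\in L_1(p)\cap L_2(q)$, with $c(p,p)=a$ when $p=(\theta,a)$, such that in every state $\phi$,
\begin{align}\label{eqn:closed}
u_1^\phi(c(p,q))\ge V_1(p,\phi)\ \text{ and }\ u_2^\phi(c(p,q))\ge V_2(q,\phi)\ \implies\ c(p,q)\in F(\phi).
\end{align}
In that case three stages suffice.
\end{theorem}
\begin{proof}
Given an implementing mechanism, define $\sigma^p$ and $c(p,q)$ as in the proof of Theorem \ref{thm:main}. Suppose the two inequalities in (\ref{eqn:closed}) hold, and consider the play of $(\sigma_1^q,\sigma_2^p)$. By (\ref{eqn:dev}), each of its 1-exits $g$ has $\sigma^p(g)\in L_1(p)$. By Lemma \ref{lem:ultimatum}, $g$ is not a 1-guard against $(\phi,c(p,q))$. The same argument applies to the 2-exits. Lemma \ref{lem:path} gives $c(p,q)\in F(\phi)$.

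Conversely, let $B$ consist of all $c(p,q)$ and all lotteries with full support. Put $Z=(\Theta\times B)\setminus F$. As $B$ is dense, an outcome that is best in $B$ for an agent is best in $A$, and so does not have full support. An outcome that is best for both is thus some $c(p,q)$, and (\ref{eqn:closed}) shows that $Z\cap T_1\cap T_2=\emptyset$. Take $P=F$ and
\[
D_i(p)=\{(\phi,z)\in Z: u_i^\phi(z)<V_i(p,\phi)\}.
\]
These sets avoid $T_i$, and (i) and (ii) hold by hypothesis. The guards of Lemma \ref{lem:ultimatum} use only lotteries with full support, so they have no equilibrium in $T_j$ and they perform (\ref{eqn:subtask}). By Lemma \ref{lem:outer}, adding one stage implements $F$. \qed
\end{proof}

\begin{corollary}\label{cor:bargaining}
A strictly individually rational two-person bargaining solution $F$ is implementable if and only if, for all $p=(\theta,a)\in F$ and all $\phi$,
\[
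u_i^\phi(a)\ge V_i(p,\phi)\text{ for }i=1,2\ \implies\ a\in F(\phi).
\]
In particular, it is implementable if each $F(\phi)$ contains all lotteries, if there are any, that give both agents their ideal utilities.
\end{corollary}
\begin{proof}
Let $p=(\theta,a)\in F$. Since $s^*\in L_i(p)$, the value $V_i(p,\phi)$ is at least $i$'s ideal utility at $\phi$ whenever $\phi\ne\theta$. By strict individual rationality, $V_i(p,\phi)>u_i^\phi(s^*)$ for all $\phi$, including $\theta$. So for $p\ne q$ we can take $c(p,q)=s^*$, and (\ref{eqn:closed}) holds vacuously. The case $p=q$ is the stated condition. Finally, if its two inequalities hold at some $\phi\ne\theta$, then $a$ gives both agents their ideal utilities at $\phi$. \qed
\end{proof}

The second statement covers every strictly individually rational solution that selects a Pareto optimal utility vector, together with all lotteries that yield it. The Nash, Kalai-Smorodinsky and lexicographic maxmin solutions are examples.

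%%%%%%%%%%%%%
\section{The recursion cannot be removed}\label{sec:hard}
We now consider finite instances, in which the outcomes, the states, the preferences and the rule are listed explicitly.

\begin{theorem}\label{thm:hard}
It is PSPACE-hard to decide whether a two-agent rule is implementable. This holds even for single-valued rules whose range has two outcomes, and whether or not mechanisms are required to be finite.
\end{theorem}

Maskin monotonicity, the two-agent Nash conditions of \cite{mr90,ds}, and Condition $\alpha$ share a logical form. On finite instances, each can be written as a fixed sentence about the preferences and the rule, with quantifiers over states, outcomes, and relations among them. That is, each is a sentence of second-order logic. Every property of finite structures defined by such a sentence lies in the polynomial hierarchy \cite{stock}. So Theorem \ref{thm:hard} has the following consequence.

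\begin{corollary}
No second-order sentence characterizes two-agent implementability on finite instances, unless the polynomial hierarchy equals PSPACE and hence collapses.
\end{corollary}

\subsection{Defining the instance}
It is PSPACE-complete to decide the truth of $Q_1x_1\cdots Q_nx_n\,\Phi$, where $\Phi$ is a conjunction of clauses \cite{stock}. By adding a dummy variable, we may assume that $Q_1=\forall$. The literals $x_k$ and $\neg x_k$ have \emph{level} $k$. A \emph{position} is a sequence $s=(\ell_1,\dots,\ell_k)$ of literals of levels $1,\dots,k$, where $0\le k\le n$. We write $s\ell$ for $s$ extended by $\ell$.

The outcomes are $o,y,m,z_*$, and $e_\ell,w_\ell,z_\ell$ for each literal $\ell$. They are all distinct, except that $z_{x_k}=z_{\neg x_k}$ when $Q_k=\forall$. Let $K_k=\{z_{x_k},z_{\neg x_k}\}$ and $K_{n+1}=\{z_*\}$, and let $\bar z$ be the single element of $K_1$. For literals $\ell$ and clauses $C$, define
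\[
N_0=A\setminus\big(\{y\}\cup\{w_\ell:\ell\text{ a literal}\}\big),\qquad N_\ell=N_0\cup\{w_\ell\},\qquad J_C=\{y\}\cup\{w_\ell:\ell\in C\}.
\]
There is a state $\psi_0$, a state $\kappa_C$ for each clause, and two states $\phi_\ell,\psi_\ell$ for each literal. The utilities are as follows, where $k$ is the level of $\ell$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|l|l}
State & Agent 1 & Agent 2\\ \hline
$\psi_0$ & $A\setminus N_0\mapsto2$;\ \ $\bar z\mapsto1$;\ \ rest $\mapsto0$ & $\bar z\mapsto2$;\ \ $A\setminus N_0\mapsto0$;\ \ rest $\mapsto1$\\
$\kappa_C$ & $J_C\mapsto1$;\ \ rest $\mapsto0$ & $o,z_*\mapsto2$;\ \ $J_C\mapsto0$;\ \ rest $\mapsto1$\\
$\phi_\ell$ & $y\mapsto3$;\ \ $e_\ell\mapsto1$;\ \ $o\mapsto0$;\ \ rest $\mapsto2$ & $o,z_\ell\mapsto1$;\ \ rest $\mapsto0$\\
$\psi_\ell$ & $A\setminus N_\ell\mapsto3$;\ \ $e_\ell\mapsto1$;\ \ $o\mapsto0$;\ \ rest $\mapsto2$ & $o\mapsto3$;\ \ $\{z_\ell\}\cup K_{k+1}\mapsto2$;\ \ $e_\ell\mapsto1$;\ \ rest $\mapsto0$
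\end{tabular}
\end{center}
The rule is $F(\psi_0)=\{\bar z\}$, and $F(\theta)=\{o\}$ in all other states. The instance can be built in polynomial time.

The idea is as follows. A leaf labeled $z_\ell$ needs a 1-guard for state $\phi_\ell$. That guard must have an equilibrium at $\psi_\ell$, and this forces a leaf in $K_{k+1}$. On the way to that leaf, agent 1 may be offered $w_\ell$ but no other $w_{\ell'}$. The last leaf, $z_*$, is guarded at $\kappa_C$ only if she was offered some $w_\ell$ with $\ell\in C$.

\subsection{From a true formula to a mechanism}
\begin{lemma}\label{lem:complete}
If the formula is true, a finite mechanism implements $F$.
\end{lemma}
\begin{proof}
Fix a winning strategy for the existential player, and consider only positions consistent with it. For such a position $s$ of length $k<n$, let $\mathrm{Next}(s)$ contain both literals of level $k+1$ if $Q_{k+1}=\forall$, and only the prescribed literal otherwise. The outcome $z_\ell$ is the same for all $\ell\in\mathrm{Next}(s)$; call it $z(s)$. For $k=n$, put $\mathrm{Next}(s)=\emptyset$ and $z(s)=z_*$.

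We define mechanisms $G_s$ and $H_s$ by downward recursion on the length of $s$. Let $\ell$ denote the last literal of $s$.
\begin{itemize}
\item In $G_s$, agent 1 chooses among $z(s)$, the outcome $w_\ell$ (if $s$ is nonempty), and the mechanisms $H_{s\ell'}$ with $\ell'\in\mathrm{Next}(s)$.
\item In $H_s$, for nonempty $s$, agent 1 picks a row and agent 2 simultaneously picks a column of
\[
\begin{pmatrix} e_\ell & \ e_\ell\ & y\\ m & \ G_s\ & z_\ell\end{pmatrix}.
\]
\end{itemize}
In the whole mechanism, agent 2 chooses between $o$ and $G_\emptyset$.

\emph{Solvability.} We argue by downward induction. The mechanism $G_s$ is solvable because its finitely many options are. In $H_s$ there are three cases.
\begin{itemize}
\item In every state other than $\phi_\ell$ and $\psi_\ell$, we have $e_\ell\succeq_1m$ and $e_\ell\succeq_2y$. So the top left cell is an equilibrium, with outcome $e_\ell$.
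\item At $\phi_\ell$, the top right cell is an equilibrium.
\item At $\psi_\ell$, each $H_{s\ell'}$ has the equilibrium outcome $e_{\ell'}$, and agent 1 is indifferent among $z(s)$, $w_\ell$ and $e_{\ell'}$. So $z(s)$ is an equilibrium outcome of $G_s$. With that continuation, the bottom middle cell is an equilibrium.
\end{itemize}

\emph{$H_s$ is a 1-guard against $(\phi_\ell,z_\ell)$.} None of $o,e_\ell,z_\ell$ occurs in $G_s$. So at $\phi_\ell$, every outcome of $G_s$ gives agent 1 at least 2 and agent 2 exactly 0, as does $m$. Hence agent 1 deviates from the cells $e_\ell$ and $z_\ell$, and agent 2 deviates from the cells $m$ and $G_s$. Only $y$ remains.

\emph{Equilibrium outcomes.} At $\psi_0$, agent 2 can secure utility 1 in any $H_s$ by picking the first column. So the equilibrium outcomes of $H_s$ lie in $N_0$, where $\bar z$ is agent 1's unique favorite. Thus $\bar z$ is the only equilibrium outcome of $G_\emptyset$, and agent 2 strictly prefers it to $o$.

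In every other state, $o$ is best for agent 2. So $o$ is an equilibrium outcome, and any other must be equally good for her. This leaves two candidates, which we exclude by Lemma \ref{lem:path}. The first is $z_\ell$ at $\phi_\ell$. A play ending in $z_\ell$ has the 1-exit $y$ if it ends in a matrix, and the 1-exit $H_{s\ell}$ if it ends by a choice in $G_s$. Both are guards. The second is $z_*$ at $\kappa_C$. A play ending in $z_*$ passes through $G_s$ for all prefixes $s$ of a satisfying assignment. So it has a 1-exit $w_\ell$ with $\ell\in C$, which is a guard. \qed
\end{proof}

\subsection{From a mechanism to a true formula}
Let an arbitrary mechanism implement $F$, and fix an equilibrium $\sigma^\theta$ for each state $\theta$. We first show that certain equilibria at $\psi_\ell$ force equilibria at $\phi_\ell$.

\begin{lemma}\label{lem:transfer}
Fix a literal $\ell$, and write $\phi=\phi_\ell$ and $\psi=\psi_\ell$. At every node $h$:
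\begin{enumerate}[(a)]
\item if $u_2^\psi(\sigma^\psi(h))=0$, then $h$ has an equilibrium at $\phi$ in which agent 2 gets 0;
\item if $\sigma^\psi(h)\in\{o,e_\ell\}$, then $\sigma^\psi(h)$ is an equilibrium outcome of $h$ at $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are by induction on the tree.

(a) We are done if $u_2^\phi(\sigma^\phi(h))=0$. Otherwise $\sigma^\phi(h)\in\{o,z_\ell\}$, so $u_1^\phi(\sigma^\phi(h))\le2$. Consider the play of $(\sigma_1^\psi,\sigma_2^\phi)$ from $h$, with outcome $c$. By (\ref{eqn:dev}), $u_2^\psi(c)=0$. So $c\notin\{o,z_\ell,e_\ell\}$, which gives $u_1^\phi(c)\ge2$ and $u_2^\phi(c)=0$. Again by (\ref{eqn:dev}), every 1-exit $g$ has $u_1^\phi(\sigma^\phi(g))\le2$, and every 2-exit $g$ has $u_2^\psi(\sigma^\psi(g))=0$. So the 1-exits are not 1-guards against $(\phi,c)$, and by induction the 2-exits are not 2-guards. By Lemma \ref{lem:path}, $c$ is an equilibrium outcome at $\phi$.

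(b) Let $x=\sigma^\psi(h)$, and consider the play of $\sigma^\psi$ from $h$. Every 1-exit $g$ has $\sigma^\psi(g)\in\{o,x\}$. By induction this is an equilibrium outcome of $g$ at $\phi$, so $g$ is not a 1-guard against $(\phi,x)$. If $x=o$, no 2-guard against $(\phi,x)$ exists. If $x=e_\ell$, then at every 2-exit $g$ either $\sigma^\psi(g)=e_\ell$ or $u_2^\psi(\sigma^\psi(g))=0$. By induction or by (a), $g$ is not a 2-guard. Lemma \ref{lem:path} finishes the proof. \qed
\end{proof}

Let $s=(\ell_1,\dots,\ell_k)$ be any position. Call a node $g$ \emph{$s$-tame} if $\sigma^{\psi_\lambda}(g)\in N_\lambda$ for some $\lambda\in\{0,\ell_1,\dots,\ell_k\}$, and call each such $\lambda$ a \emph{witness}. Call $g$ \emph{$s$-controlled} if all nodes on the path from the root to $g$, including its ends, and all 1-exits of that path are $s$-tame. We use three observations.
\begin{itemize}
\item An $s$-controlled node is also $s\ell$-controlled.
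\item Every 1-exit of the path to an $s$-controlled node is $s$-controlled.
\item If $g$ is $s$-controlled with witness $\lambda$, then so is every node in $R(g,\sigma_2^{\psi_\lambda})$. This follows from (\ref{eqn:dev}), since $N_\lambda$ is a lower contour set of agent 1 at $\psi_\lambda$.
\end{itemize}
Call $s$ \emph{alive} if some $s$-controlled leaf has its outcome in $K_{k+1}$.

\begin{lemma}\label{lem:step}
Let $s$ have length $k<n$ and let $\ell$ have level $k+1$. If some $s$-controlled leaf has outcome $z_\ell$, then $s\ell$ is alive.
\end{lemma}
\begin{proof}
Write $\phi=\phi_\ell$ and $\psi=\psi_\ell$. Call a node \emph{good} if it is a 1-guard against $(\phi,z_\ell)$, that is, if $y$ is its only equilibrium outcome at $\phi$. The outcome $z_\ell$ is best for agent 2 at $\phi$ and is not in $F(\phi)$. By Lemma \ref{lem:path}, the path to the given leaf has a good 1-exit, and this exit is $s\ell$-controlled. As there is no infinite branch, we can choose a good $s\ell$-controlled node $g$ with no other such node below it.

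Let $x=\sigma^\psi(g)$. We exclude three cases.

\emph{Case (1) $x\in\{o,e_\ell\}$:} By Lemma \ref{lem:transfer}(b), $g$ is not good.

\emph{Case (2) $x=z_\ell$:} Then $\ell$ is a witness for $g$. So the 1-exits of the play of $\sigma^\psi$ from $g$ are $s\ell$-controlled, and hence not good. No 2-guard against $(\phi,z_\ell)$ exists. By Lemma \ref{lem:path}, $z_\ell$ is an equilibrium outcome of $g$ at $\phi$, so $g$ is not good.

\emph{Case (3) $u_2^\psi(x)=0$:} Let $\lambda$ be a witness for $g$. Consider the play of $(\sigma_1^\psi,\sigma_2^{\psi_\lambda})$ from $g$, with outcome $c$. By (\ref{eqn:dev}), $c\in N_\lambda$ and $u_2^\psi(c)=0$. Thus $c\notin\{y,o,e_\ell,z_\ell\}$, and its utilities at $\phi$ are $(2,0)$. The 1-exits of the play are $s\ell$-controlled, hence not good, hence not 1-guards against $(\phi,c)$. Its 2-exits are not 2-guards, by (\ref{eqn:dev}) and Lemma \ref{lem:transfer}(a). So $c$ is an equilibrium outcome of $g$ at $\phi$, and $g$ is not good.

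By the table, the only remaining possibility is $x\in K_{k+2}$. Then $\ell$ is a witness for $g$, and the play of $\sigma^\psi$ from $g$ ends in an $s\ell$-controlled leaf with outcome $x$. \qed
\end{proof}

\renewcommand*{\proofname}{Proof of Theorem \ref{thm:hard}}
\begin{proof}
By Lemma \ref{lem:complete}, it remains to show that the formula is true whenever $F$ is implementable.

The empty position is alive, because the play of $\sigma^{\psi_0}$ ends in $\bar z\in N_0$. Let $s$ be alive, of length $k<n$. By Lemma \ref{lem:step}, at least one extension of $s$ is alive. If $Q_{k+1}=\forall$, both are, since the two literals then share the outcome $z_\ell$. So the existential player can keep the position alive to the end.

Let $s$ be alive and of length $n$, and let $C$ be a clause. At $\kappa_C$, the outcome $z_*$ is best for agent 2 and is not chosen by $F$. By Lemma \ref{lem:path}, some $s$-tame node $g$, with a witness $\lambda$, is a 1-guard against $(\kappa_C,z_*)$. So $\sigma^{\kappa_C}(g)\in J_C$, the set of agent 2's worst outcomes at $\kappa_C$. By (\ref{eqn:dev}), the outcome of $(\sigma_1^{\kappa_C},\sigma_2^{\psi_\lambda})$ from $g$ lies in $J_C\cap N_\lambda$. This set is nonempty only if $\lambda$ is a literal of $C$. Hence $s$ satisfies every clause, and the formula is true. \qed
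\end{proof}
\renewcommand*{\proofname}{Proof}

\section{Discussion}
We have characterized the two-agent rules that are implementable in subgame perfect equilibrium. In general the answer is recursive, and the hardness result explains why a condition like those known for Nash implementation was not found. In the lottery model the answer is explicit. It shows that the assumption on the surplus is a requirement of particular mechanisms, and is not needed for implementability.

Several questions remain. The decision problem is PSPACE-hard and solvable in exponential time, and we have not determined its exact complexity. Our reduction uses indifferences, and we do not know whether the problem is hard for strict preferences. Theorems \ref{thm:main} and \ref{thm:hard} do not cover mechanisms with infinite plays. Finally, the outer mechanism contains an integer game, so it is open to Jackson's criticism of such constructions \cite{jackson}. A characterization for finite mechanisms with mixed strategies would be of particular interest.

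\appendix

\section{Strict preferences}\label{app:strict}
Suppose that no agent is ever indifferent between distinct outcomes. Guards can then be described by finite chains. This gives a two-agent counterpart of the necessary and almost sufficient condition of Abreu and Sen \cite{as90}.

Let ``$i$ can \emph{upset} $(\phi,t)$ from $(\theta,a)$'' be the smallest relation that holds whenever there is $y\succ_i^\phi t$ such that
\begin{enumerate}[(A)]
\item $y\preceq_i^\theta a$, or
\item there are $x,e$ with $e\preceq_i^\theta x\preceq_i^\theta a$ and $e\prec_j^\phi y$, and some agent can upset $(\phi,x)$ from $(\theta,x)$.
\end{enumerate}

\begin{lemma}\label{lem:strict}
Agent $i$ can upset $(\phi,t)$ from $(\theta,a)$ if and only if some $i$-guard against $(\phi,t)$ has an equilibrium at $\theta$ with outcome in $L_i(\theta,a)$.
\end{lemma}
\begin{proof}
Given such a guard, we use induction on its tree. Let $\sigma$ be the equilibrium at $\theta$, with outcome $x$. Let $\tau$ be an equilibrium at $\phi$, with outcome $y$, and let $e$ be the outcome of $(\tau_i,\sigma_j)$. Then $e\preceq_i^\theta x\preceq_i^\theta a$ and $e\preceq_j^\phi y$. If $x\succ_i^\phi t$ or $e\succ_i^\phi t$, then (A) applies. Otherwise $e\ne y$, so $e\prec_j^\phi y$, and $x$ is not an equilibrium outcome at $\phi$. By Lemma \ref{lem:path}, for some agent $k$, a $k$-exit of the play of $\sigma$ is a $k$-guard against $(\phi,x)$. By (\ref{eqn:dev}) and induction, $k$ can upset $(\phi,x)$ from $(\theta,x)$. So (B) applies.

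Conversely, by induction on the length of the chain, we build a guard with a unique equilibrium outcome at $\phi$. In case (A), take the outcome $y$. In case (B), induction gives an agent $k$ and a $k$-guard against $(\phi,x)$, with unique outcome $w\succ_k^\phi x$ at $\phi$. Let $G$ be the mechanism in which $k$ chooses between $x$ and that guard. It has the equilibrium outcome $x$ at $\theta$, and only $w$ at $\phi$. Use the Ultimatum mechanism with rows
\[
(x,G),\ (e,y)\quad\text{if } w\succ_j^\phi x,\qquad\qquad (x,x),\ (G,x),\ (e,y)\quad\text{if } x\succ_j^\phi w.
\]
In the second case $k=i$. At $\theta$, the first row and \emph{settle} form an equilibrium with outcome $x$. At $\phi$, agent $j$ strictly prefers \emph{choose} in every row except $(x,x)$. If $j$ settles there, $i$ deviates to the row $(G,x)$. So $j$ says \emph{choose} in every equilibrium. Each row then has a unique outcome, and $i$ obtains her favorite among them, which is at least as good for her as $y$. \qed
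\end{proof}

\begin{proposition}
Let preferences be strict. If $F$ is implementable, there are outcomes $c(p,q)$ for $p,q\in F$ that satisfy (i) of Definition \ref{def:cert} and the following: whenever $c(p,q)\notin F(\phi)$, agent 1 can upset $(\phi,c(p,q))$ from $p$ or agent 2 can upset it from $q$.

The converse holds under the following veto condition: whenever $z\notin F(\phi)$ is best in $A$ for an agent at $\phi$, the other agent can upset $(\phi,z)$ from every $p\in F$.
\end{proposition}
\begin{proof}
Necessity follows as in Theorem \ref{thm:lottery}, with Lemma \ref{lem:strict} in place of Lemma \ref{lem:ultimatum}. For sufficiency, take $B=A$, $P=F$ and $Z=(\Theta\times A)\setminus F$. Let $D_i(p)$ be the set of pairs in $Z$ that $i$ can upset from $p$. It avoids $T_i$, and by the veto condition it contains $Z\cap T_j$. So $(F,Z)$ is a task, and the forbidden set in (\ref{eqn:subtask}) is just $W_i(r)$. Lemmas \ref{lem:strict} and \ref{lem:outer} give the mechanism. \qed
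\end{proof}

\section{Bargaining among three or more agents}\label{app:many}
For comparison with Theorem \ref{thm:lottery}, we record the lottery model with $n\ge3$ agents. This case is within the scope of Vartiainen's characterization \cite{vart}. The direct proof below adapts the voting device of \cite{as90}.

\begin{proposition}
For $n\ge3$, a rule $F$ satisfying Assumption \ref{ass:worst} is implementable if and only if every lottery in the range of $F$ that is best for all agents at a state $\phi$ belongs to $F(\phi)$.
\end{proposition}
\begin{proof}
Necessity follows from Lemma \ref{lem:path}, whose proof works for any number of agents.

For sufficiency, we first build a guard for each $p=(\theta,a)\in F$, each $\phi\ne\theta$, and each $i$ for whom $a$ is not best at $\phi$. Choose $y\succ_i^\phi a$ with full support. As in Lemma \ref{lem:ultimatum}, choose an agent $k$ and lotteries $e,e'\in L_i(p)$ with full support such that $e'\prec_k^\theta e$ and $e'\succ_k^\phi e$. Each agent says \emph{stay}, \emph{go} or nothing, and names an integer and a lottery with full support. If at least $n-1$ say \emph{go}, the outcome is $y$. If at least $n-1$ say \emph{stay}, it is $e$ when $k$ is among them and $e'$ otherwise. In all other cases the highest integer decides, with ties broken by index.

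Unanimous \emph{go} is an equilibrium in every state, and unanimous \emph{stay} is one at $\theta$. At $\phi$, agent $k$ deviates from unanimous \emph{stay}. From any other profile in which fewer than $n-1$ agents say \emph{go}, someone can win the integer game and gain. So $y$ is the only equilibrium outcome at $\phi$.

In the first stage, each agent claims a pair in $F$ or nothing. She also names a state, an integer, and a lottery that has full support or is in the range of $F$. If at least $n-1$ agents claim $p=(\theta,a)$, the outcome is $a$, unless a dissenter $i$ names a state for which a guard was built above. In that case the guard is played. In all other cases the highest integer decides.

Unanimous truthful claims are equilibria, supported by unanimous \emph{stay}. Now take any equilibrium at $\phi$. If the integer game decides, the outcome is best for all. It then lacks full support, so it is in the range of $F$ and hence in $F(\phi)$. No guard is played on the path, since its outcome has full support and a claimant of $p$ could start and win the integer game. In the remaining case, at least $n-1$ agents claim some $(\theta,a)$ and the outcome is $a$. If $\theta=\phi$, we are done. Otherwise every agent can reach either her guard or the integer game. So $a$ is best for all, and $a\in F(\phi)$. \qed
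\end{proof}

Hence the second statement of Corollary \ref{cor:bargaining} holds for any number of agents.

\end{document}
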